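\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption A}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\real}{\mathds{R}}
\newcommand{\Ee}{\mathds{E}}
\newcommand{\Pp}{\mathds{P}}
\newcommand{\I}{\mathds{1}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator{\dist}{dist}
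\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Censored Symmetric L\'evy Processes]{Censored Symmetric L\'evy Processes: Life-Time and Polar Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a symmetric L\'evy process, deprived of all jumps that leave an open set $D\subset\real^d$, reaches $\partial D$ in finite time. If $\partial D$ is compact and of class $C^{1,1}$, this happens if, and only if, the uncensored process can hit $\partial D$. Symmetry is the only assumption on the process. On the half-line we show that two integrals of the characteristic exponent decide, for every starting point, whether the probability of absorption is zero, one, or strictly in between. The smoothness assumption is sharp: for every $\gamma<1$ the equivalence fails in some bounded planar $C^{1,\gamma}$ domain.
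\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is about the boundary behaviour of censored L\'evy processes. A L\'evy process $X=(X_t)_{t\geq0}$ in $\real^d$, started at $0$, is \textbf{symmetric} if $X$ and $-X$ have the same law. In this case $\Ee\, e^{i\scp{\xi}{X_t}}=e^{-t\psi(\xi)}$ with the \textbf{characteristic exponent}
\begin{equation}\label{intro-e1}
	\psi(\xi)=\frac12\scp{\xi}{Q\xi}+\int\left(1-\cos\scp{\xi}{y}\right)\nu(dy),\quad \xi\in\real^d,
\end{equation}
where $Q$ is a positive semidefinite matrix and $\nu$ is a symmetric measure on $\real^d\setminus\{0\}$ which integrates $1\wedge|y|^2$. We use \cite{Bertoin,Sato} as references for L\'evy processes and \cite{FOT} for Dirichlet forms.

Given an open set $D$, the \textbf{censored process} $X^c$ moves like $X$, but it ignores every jump that would take it out of $D$. Formally, its generator is
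\begin{equation}\label{intro-e2}
	\mathcal A_Du(x)=\frac12\tr\left(Q\nabla^2u(x)\right)+\mathrm{p.v.}\!\int\I_D(x+y)\left(u(x+y)-u(x)\right)\nu(dy).
\end{equation}
The \textbf{life-time} $\zeta$ of $X^c$ can only end by an approach to $\partial D$. Whether $\zeta$ is finite is the first question about such a process, because the answer tells us whether equations involving $\mathcal A_D$ need boundary conditions.

For decreasing processes on the half-line, $-\mathcal A_D$ is a censored fractional derivative. Du, Toniazzi \& Xu \cite{DTX} show that $\zeta<\infty$ in the stable case, and Berger, Li \& Schilling \cite{BLS} extend this to a class of complete Bernstein functions; their paper is our point of departure. Caballero, Chaumont \& Rivero \cite{CCR} pose the problem for all real L\'evy processes. They obtain sufficient conditions for absorption if $X$ creeps downwards or drifts to $-\infty$, and for non-absorption if $X$ has finitely many negative jumps per unit time or does not enter $(-\infty,0)$ immediately. Stable processes are completely understood, see \cite{CCR} and Kim, Song \& Vondra\v{c}ek \cite{KSV}. None of these results applies to a non-stable symmetric pure jump process with infinite L\'evy measure.

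It is instructive to recall the rotation invariant $\alpha$-stable case, which is due to Bogdan, Burdzy \& Chen \cite{BBC}. Here the energy space of \eqref{intro-e2} is $H^{\alpha/2}(D)$. If $D$ is an open $d$-set, there is a bounded extension operator into $H^{\alpha/2}(\real^d)$. The capacities of the two spaces are therefore comparable, and one arrives at the following principle:
\begin{equation}\label{intro-e3}
	X^c\text{ can reach }\partial D\text{ in finite time}\iff X\text{ can hit }\partial D.
\end{equation}
In a bounded Lipschitz set this means $\alpha>1$. Wagner \cite{Wagner} proves \eqref{intro-e3} in the same way for pure jump processes whose L\'evy density is comparable with a radially decreasing function and whose exponent satisfies two-sided scaling conditions. Stable-like kernels of variable order are treated by Fukushima \& Uemura \cite{FU}. These arguments depend on the regularity and the isotropy of the jump kernel. A general $\nu$ may be purely atomic, it may vanish on long ranges of scales, and its order may vary with the direction.

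Our main result, Theorem~\ref{lt-main}, is that \eqref{intro-e3} holds for \emph{every} symmetric L\'evy process if $\partial D$ is compact and of class $C^{1,1}$. In Theorem~\ref{ce-main} we show that \eqref{intro-e3} is false for $C^{1,\gamma}$ domains, whatever the value of $\gamma<1$. Thus the rough sets of \cite{BBC,Wagner} cannot be combined with arbitrary L\'evy measures. For $D=(0,\infty)$, Theorem~\ref{hl-main} solves the problem of \cite{CCR} for all symmetric processes and all starting points $x>0$:
\[
	\Pp^x(\zeta<\infty)>0\iff\int_\real\frac{d\xi}{1+\psi(\xi)}<\infty,
\]
and in this case absorption is certain if, and only if, $\int_\real d\xi/\psi(\xi)=\infty$. We do not treat non-symmetric processes. For them \eqref{intro-e3} is not the right criterion: a stable subordinator does not hit points, but its censored version reaches $0$.

Our proof does without an extension operator. Instead, we join a boundary point to the interior of $D$ by a chain of pieces of the path of $X$, which are run alternately forwards and backwards. Each piece is conditioned on an event whose probability is bounded below by an absolute constant. The method is related to the use of flows of finite energy for reversible Markov chains \cite{Lyons}, and to the Whitney decompositions in classical trace theorems \cite{JW}. The class $C^{1,1}$ appears because $X$ typically travels at most a distance of order $\sqrt t$ in time $t$. Over this distance a $C^{1,1}$ boundary deviates from its tangent plane by $O(t)$, and we will see that the boundary points where the normal displacement of $X$ is as small as this have capacity zero.

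Section~\ref{cp} introduces the censored process and its energy form, and Section~\ref{ti} contains the trace inequality. We apply it to $C^{1,1}$ sets in Section~\ref{lt} and to the half-line in Section~\ref{hl}. The counterexample is constructed in Section~\ref{ce}. In the appendix we check that the known link between censoring and Dirichlet forms remains valid for arbitrary $Q$ and $\nu$.

\section{Censored L\'evy processes}\label{cp}

From now on $X$ is any L\'evy process with an exponent of the form \eqref{intro-e1}, and $D\subset\real^d$ is open. Under $\Pp^x$ the process starts at $x$, and $\Pp=\Pp^0$. We write $P_tu(x)=\Ee^xu(X_t)$ and $\tau_W=\inf\{t\geq0: X_t\notin W\}$. We fix $\chi\in C_c^\infty(\real)$ with $\I_{[-1,1]}\leq\chi\leq\I_{[-2,2]}$. The letter $c$ denotes positive constants whose value may change.

\begin{definition}\label{cp-def}
	Let $X_0\in D$, $\tau_0:=0$ and $X^c_0:=X_0$. If $\tau_n<\infty$ and $X^c_{\tau_n}\in D$ have been defined, set
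	\begin{gather*}
		\tau_{n+1}:=\inf\left\{t>\tau_n: X^c_{\tau_n}+X_t-X_{\tau_n}\notin D\right\},\\
		X^c_t:=X^c_{\tau_n}+X_t-X_{\tau_n},\quad \tau_n\leq t<\tau_{n+1}.
	\end{gather*}
	If $\tau_{n+1}<\infty$ and $X^c_{\tau_{n+1}-}\in D$, we put $X^c_{\tau_{n+1}}:=X^c_{\tau_{n+1}-}$ and continue. Otherwise we stop and put $\zeta:=\tau_{n+1}$. If we never stop, $\zeta:=\sup_n\tau_n$. We call $(X^c_t)_{t<\zeta}$ the \textbf{censored process} in $D$.
\end{definition}

This is the piecing-out construction of \cite{INW}, and so $X^c$ is a strong Markov process. We are interested in the functions
\[
	H(x):=\Pp^x(\zeta<\infty)\quad\text{and}\quad\phi_q(x):=\Ee^x\left[e^{-q\zeta}\right],\quad x\in D,\ q>0.
\]

\begin{lemma}\label{cp-approach}
	If $\zeta<\infty$, then $\dist(X^c_t,\partial D)\to0$ as $t\uparrow\zeta$.
\end{lemma}
\begin{proof}
	If the construction stops, then $X^c_{\zeta-}\in\partial D$. If it does not, we have $\dist(X^c_t,\partial D)\leq|X_{\tau_{n+1}}-X_t|$ for $\tau_n\leq t<\tau_{n+1}<\zeta$. This tends to $0$, as $X$ has a left limit at $\zeta$.
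\end{proof}

The energy form which belongs to \eqref{intro-e2} is
\[
	\Ecal_D(u):=\frac12\int_D\left|Q^{1/2}\nabla u\right|^2dx+\frac12\int_D\int\I_D(x+y)\left(u(x+y)-u(x)\right)^2\nu(dy)\,dx,
\]
with $Q^{1/2}\nabla u$ taken in the sense of distributions. Put $\Ecal_{D,q}(u):=\Ecal_D(u)+q\|u\|^2_{L^2(D)}$. By Fatou's lemma, $\Hcal(D):=\{u\in L^2(D):\Ecal_D(u)<\infty\}$ is a Hilbert space for $\Ecal_{D,1}$. If $D=\real^d$, we omit the index $D$. Then $\Ecal(u)=(2\pi)^{-d}\int\psi|\hat u|^2\,d\xi$ is the Dirichlet form of $X$, and $C_c^\infty(\real^d)$ is dense in $\Hcal(\real^d)$. If $\supp u$ has positive distance from $D^c$, then
\begin{equation}\label{cp-kill}
	\Ecal(u)=\Ecal_D(u)+\int_D\kappa u^2\,dx,\qquad\kappa(x):=\nu\{y:x+y\notin D\},
\end{equation}
and $\kappa$ is bounded on $\supp u$. For smooth $u$, the symmetry of $\nu$ also gives
\begin{equation}\label{cp-supp}
	\Ecal_D(u)\leq\int_{D\cap\supp u}\left[\left|Q^{1/2}\nabla u(x)\right|^2+\int\left(u(x+y)-u(x)\right)^2\nu(dy)\right]dx.
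\end{equation}

Let $\Fcal_D$ be the closure of $C_c^\infty(\real^d)|_D$ in $\Hcal(D)$. By construction, $(\Ecal_D,\Fcal_D)$ is a regular Dirichlet form on $L^2(\overline D,\I_D\,dx)$. Its Hunt process $X^r$ is the \textbf{reflected process}, and its $q$-capacity $\cp^D_q$ is the \textbf{regional capacity}. For compact $K\subset\overline D$ one has, see \cite[Lem.~2.2.7]{FOT},
\begin{equation}\label{cp-cap}
	\cp^D_q(K)=\inf\left\{\Ecal_{D,q}(u):u\in C_c^\infty(\real^d),\ u\geq1\text{ on }K\right\}.
\end{equation}
The capacity of $X$ is denoted by $\cp_q$. Clearly $\cp^D_q\leq\cp_q$, and the null sets of either capacity do not depend on $q$. We drop the index if $q=1$. The \textbf{energy} of a finite measure $\mu$ is
\[
	I_q(\mu):=\frac1{(2\pi)^d}\int_{\real^d}\frac{|\hat\mu(\xi)|^2}{q+\psi(\xi)}\,d\xi.
\]
We use three classical facts, see \cite[Sec.~2.2, Thm.~4.2.1]{FOT} and \cite{Hawkes}. Measures of finite energy do not charge sets of capacity zero. A compact set $K$ satisfies $\cp(K)=0$ if, and only if, $\Pp^x(X\text{ hits }K)=0$ for Lebesgue-a.e.\ $x$. Finally, for compact $K\neq\emptyset$,
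\begin{equation}\label{cp-energy}
	\cp_q(K)=\sup\left\{1/I_q(\mu):\mu\text{ is a probability measure on }K\right\}.
\end{equation}

The next lemma is essentially known for jump processes with a L\'evy density, cf.\ \cite[Sec.~2]{BBC} and \cite[Sec.~2]{Wagner}. A proof which covers our setting is given in the appendix.

\begin{lemma}\label{cp-form}
	Let $D$ be any non-empty open set.
	\begin{enumerate}[label=\upshape\alph*),leftmargin=*,itemsep=3pt]
	\item $X^c$ and the process $X^r$, killed on leaving $D$, have the same semigroup on $L^2(D)$. Hence they have the same law if the initial distribution is absolutely continuous.
	\item $\int_D\Ee^x\left[(u(X^c_t)-u(x))^2;\,t<\zeta\right]dx\leq2t\,\Ecal_D(u)$ for all $u\in\Fcal_D$ and $t>0$.
	\item If $\partial D$ is compact, then $\phi_q$ agrees a.e.\ with the $q$-equilibrium potential of $\partial D$ for $(\Ecal_D,\Fcal_D)$, and $\cp^D_q(\partial D)=q\int_D\phi_q\,dx$.
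	\item If $X_t$ has a density for each $t>0$ and $H=0$ a.e., then $H=0$ everywhere in $D$.
	\end{enumerate}
\end{lemma}

\section{Trace inequality}\label{ti}

In view of Lemma~\ref{cp-form}.c), we have to bound the regional capacity from below. Since $\psi$ may oscillate strongly, we measure the displacement of $X$ with a second function,
\[
	\Psi(\xi):=\scp{\xi}{Q\xi}+\int\left(1\wedge\scp{\xi}{y}^2\right)\nu(dy).
\]
This function is even and continuous, and $\sqrt\Psi$ is subadditive by Minkowski's inequality. With $C_0:=\tr Q+\int(1\wedge|y|^2)\,\nu(dy)$ we have
\begin{equation}\label{ti-Psi}
	\tfrac12\psi(\xi)\leq\Psi(\xi)\leq C_0\left(1\vee|\xi|^2\right)
	\quad\text{and}\quad
	\Psi(\xi)\leq\Psi(\lambda\xi)\leq\lambda^2\Psi(\xi),\quad\lambda\geq1.
\end{equation}

\begin{assumption}
	$D$ is an open set of class $C^{1,1}$ whose boundary is compact and not empty. For $d=1$ this means that $D\neq\real$ is a finite union of open intervals with disjoint closures.
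\end{assumption}

Let $\delta$ be the signed distance from $\partial D$, positive in $D$, and let $n(z)$ be the inner unit normal. Under Assumption~A there are $\epsilon_0>0$ and $\Lambda\geq1$ such that $\delta$ is of class $C^{1,1}$ on $\{|\delta|<\epsilon_0\}$, see \cite[Ch.~7]{DZ}, and
\begin{equation}\label{ti-geo}
	|\nabla\delta(x)-n(z)|\leq\Lambda|x-z|,\qquad|\delta(x)-\scp{x-z}{n(z)}|\leq\Lambda|x-z|^2
\end{equation}
for $z\in\partial D$ and $|x-z|<\epsilon_0$. For a half-space both left-hand sides vanish, and we take $\epsilon_0=\infty$.

\begin{theorem}\label{ti-main}
	There is an absolute constant $C_*$ such that
	\begin{equation}\label{ti-ineq}
		\left(\int|u|\,d\mu\right)^2\leq C_*\,I_q(\mu)\,\Ecal_{D,q}(u)
	\end{equation}
	holds for all $u\in C_c^\infty(\real^d)$ and all finite measures $\mu$ of finite energy carried by the Borel set $B\subset\partial D$, in each of the following situations.
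	\begin{enumerate}[label=\upshape\alph*),leftmargin=*,itemsep=3pt]
	\item $D$ is a half-space with normal $n$, $\lim_{\lambda\to\infty}\Psi(\lambda n)=\infty$, $B=\partial D$, and $q>0$.
	\item $D$ satisfies Assumption~A, $\lim_{\lambda\to\infty}\Psi(\lambda n(z))/\lambda=\infty$ uniformly for $z\in B$, and $q\geq q_0$, where $q_0$ depends on $X$, $D$ and $B$.
	\end{enumerate}
\end{theorem}

The proof rests on two lemmas. In both, $Z$ is a real symmetric L\'evy process started at $0$, with Gaussian coefficient $\sigma^2$ and L\'evy measure $\nu_Z$, and
\[
	h(r):=\frac{\sigma^2}{r^2}+\int\left(1\wedge\frac{y^2}{r^2}\right)\nu_Z(dy),\quad r>0.
\]
For $Z=\scp Xn$ this is $h(r)=\Psi(n/r)$. The first lemma is a version of Pruitt's estimates \cite{Pruitt}.

\begin{lemma}\label{ti-pruitt}
	Let $r,t>0$ and $T:=\inf\{s:|Z_s|>r\}$. Then
	\[
		\Pp\Big(\sup_{s\leq t}|Z_s|>r\Big)\leq t\,h(r)\quad\text{and}\quad h(r)\,\Ee T\leq10.
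	\]
	For $r\leq1$ we also have $\Pp(\sup_{s\leq t}|X_s|>r)\leq C_0t/r^2$.
\end{lemma}
\begin{proof}
	For the first and the last estimate, remove the jumps of size greater than $r$, bound the probability of such a jump by $t$ times its intensity, and apply Doob's inequality to the remaining martingale. Now let $Z'$ be $Z$ without its jumps of size greater than $2r$. At most one such jump occurs in $[0,T]$, so $\nu_Z\{|y|>2r\}\,\Ee T\leq1$. Since $Z'=Z$ on $[0,T)$, we have $|Z'_{s\wedge T}|\leq3r$, and optional stopping gives $\big(\sigma^2+\int_{|y|\leq2r}y^2\,\nu_Z(dy)\big)\Ee T\leq9r^2$. Divide by $r^2$ and add the two bounds.
\end{proof}

Suppose that $h(0+)=\infty$. Then $h$ is a continuous, strictly decreasing bijection of $(0,\infty)$, and we can define an increasing function $\rho$ by
\begin{equation}\label{ti-rho}
	t\,h(\rho(t))=20,\quad t>0.
\end{equation}
The ratio $\rho(t)/\rho(t/2)$ need not be bounded. This does not affect the following estimate.

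\begin{lemma}\label{ti-event}
	There are absolute constants $p\in(0,1)$ and $L\geq1$ such that, if $h(0+)=\infty$,
	\[
		\Pp\left(Z_t\geq\rho(t)\ \text{ and }\ -\tfrac12\rho(t/2)\leq Z_s\leq\rho(Lt)\text{ for all }s\leq t\right)\geq2p,\quad t>0.
	\]
\end{lemma}
\begin{proof}
	For $r=\rho(t)$, Lemma~\ref{ti-pruitt} gives $\Ee T\leq t/2$. By Markov's inequality, L\'evy's maximal inequality and symmetry,
	\[
		\tfrac12\leq\Pp\Big(\sup_{s\leq t}|Z_s|>\rho(t)\Big)\leq4\,\Pp\left(Z_t\geq\rho(t)\right).
	\]
	Let $a:=\frac12\rho(t/2)$, so that $h(a)\leq160/t$. Lemma~\ref{ti-pruitt} and symmetry show that
	\[
		\Pp\Big(\sup_{s\leq t/320}|Z_s|\leq a,\ Z_{t/320}\geq0\Big)\geq\tfrac14.
	\]
	Using this for $320$ consecutive increments we get $\Pp(\inf_{s\leq t}Z_s\geq-a)\geq4^{-320}$.

	The events $\{Z_t\geq\rho(t)\}$ and $\{\min_{i\leq2^m}Z_{i2^{-m}t}\geq-a\}$ are increasing in $2^m$ independent increments. They are therefore positively correlated, by Harris' inequality, see \cite[Thm.~2.1]{EPW}. Letting $m\to\infty$ yields
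	\[
		\Pp\Big(Z_t\geq\rho(t),\ \inf_{s\leq t}Z_s\geq-a\Big)\geq\tfrac18\,4^{-320}=:3p.
	\]
	With $L:=20/p$ we have $\Pp(\sup_{s\leq t}|Z_s|>\rho(Lt))\leq t\,h(\rho(Lt))=p$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ti-main}]
	Set $t_k:=2^{-k}/q$, $k\geq0$.

	\medskip\noindent
	\emph{Step~1.} The layers. Define the open sets
	\[
		W_k:=\left\{x:0<\delta(x)<\epsilon_0,\quad\frac1L<t_k\,\Psi\left(\frac{\nabla\delta(x)}{\delta(x)}\right)<1000\right\}\subset D.
	\]
	No point lies in more than $N:=1+\log_2(1000L)$ of them. Consequently,
	\begin{equation}\label{ti-overlap}
		\sum_{k\geq0}\Ecal_{W_k}(u)\leq N\,\Ecal_D(u).
	\end{equation}

	\medskip\noindent
	\emph{Step~2.} Paths which stay in a layer. For $z\in B$ write $n=n(z)$. Let $\rho=\rho_z$ be the function \eqref{ti-rho} for $Z=\scp Xn$, and let $A_k$ be the event of Lemma~\ref{ti-event} with $t=t_k$. In case~b) we add to $A_k$ the requirement $\sup_{s\leq t_k}|X_s|\leq R\sqrt{t_k}$, where $R^2:=C_0/p$, and we assume that $q\geq R^2$. By Lemmas~\ref{ti-pruitt} and~\ref{ti-event}, $\Pp(A_k)\geq p$ in both cases. Let $X'$ be an independent copy of $X$ with the corresponding events $A_k'$. We claim that, for $\{i,j\}=\{k,k+1\}$,
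	\begin{equation}\label{ti-claim}
		z+X_{t_i}+X'_s\in W_k\quad\text{for all }s\in[0,t_j]\quad\text{on }A_i\cap A_j'.
	\end{equation}
	Call this point $x$ and put $\eta:=\scp{x-z}n$. As $t_i\geq t_{k+1}\geq t_j/2$, we have
	\[
		\tfrac12\rho(t_{k+1})\leq\eta\leq2\rho(Lt_k),\quad\text{hence}\quad\frac5L\leq t_k\Psi(n/\eta)\leq160
	\]
	by \eqref{ti-Psi} and \eqref{ti-rho}. In case~a), $\delta(x)=\eta$ and $\nabla\delta(x)=n$, so \eqref{ti-claim} holds.

	In case~b), fix $M\geq8\Lambda R^2$ such that $16C_0\Lambda^2R^2/M^2\leq1/(200L)$. For $\lambda:=1/\rho_z(t)$ we have $20/t=\Psi(\lambda n)\leq C_0(1\vee\lambda^2)$. So $\lambda\to\infty$ as $t\to0$, and
	\[
		\frac{\rho_z(t)}t=\frac{\Psi(\lambda n)}{20\lambda}\xrightarrow[t\to0]{}\infty,
	\]
	both uniformly for $z\in B$. Thus there is $q_0\geq R^2$ such that, for all $q\geq q_0$, $k\geq0$ and $z\in B$,
	\[
		\eta\geq Mt_k,\qquad|x-z|\leq2R\sqrt{t_k}<\epsilon_0,\qquad C_0t_k\leq\frac1{200L}.
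	\]
	Now \eqref{ti-geo} gives $|\delta(x)-\eta|\leq4\Lambda R^2t_k\leq\eta/2$. Therefore $0<\delta(x)<\epsilon_0$ and
	\[
		\frac5{4L}\leq t_k\Psi\left(n/\delta(x)\right)\leq640.
	\]
	The vector $\xi:=(\nabla\delta(x)-n)/\delta(x)$ has length at most $4\Lambda R/(M\sqrt{t_k})$, so that
	\[
		t_k\Psi(\xi)\leq C_0\left(t_k+16\Lambda^2R^2/M^2\right)\leq\frac1{100L}.
	\]
	Since $\sqrt\Psi$ is subadditive, $\sqrt{5/4}-\frac1{10}>1$ and $\sqrt{640}+\frac1{10}<\sqrt{1000}$, we obtain $x\in W_k$.

	\medskip\noindent
	\emph{Step~3.} A pointwise estimate. For $j\in\{k,k+1\}$ let
	\[
		g_{k,j}(x):=\Ee^x\left[|u(X_{t_j})-u(x)|;\,t_j<\tau_{W_k}\right].
	\]
	These functions vanish outside $W_k$, and they do not depend on $z$. Before time $\tau_{W_k}$, the process $X$ coincides with the censored process in $W_k$. By Jensen's inequality and Lemma~\ref{cp-form}.b), applied to $W_k$,
	\begin{equation}\label{ti-g}
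		\|g_{k,j}\|_{L^2}^2\leq2t_j\,\Ecal_{W_k}(u)\leq4t_{k+1}\,\Ecal_{W_k}(u).
	\end{equation}
	Fix $z\in B$ and consider the averages
	\[
		m_k:=\Ee\left[u(z+X_{t_k})\mid A_k\right],\qquad
		m_k^*:=\Ee\left[u\big(z+X_{t_k}+X'_{t_{k+1}}\big)\mid A_k\cap A'_{k+1}\right].
	\]
	The value of $m_k^*$ does not change if we interchange $X$ and $X'$. Hence, for both choices of $\{i,j\}=\{k,k+1\}$, independence and \eqref{ti-claim} give
	\[
		|m_k^*-m_i|\leq p^{-2}\,\Ee\left[\big|u(z+X_{t_i}+X'_{t_j})-u(z+X_{t_i})\big|;\,A_i\cap A'_j\right]\leq p^{-2}P_{t_i}g_{k,j}(z).
	\]
	Moreover, $|m_k-u(z)|\leq p^{-1}\Ee|u(z+X_{t_k})-u(z)|\to0$ as $k\to\infty$. From \eqref{ti-claim} with $s=0$ we see that $z+X_{t_0}\in D$ on $A_0$. Summing along the chain $m_0,m_0^*,m_1,m_1^*,\dots$ we find
	\begin{equation}\label{ti-point}
		p^2|u(z)|\leq P_{t_0}\left(\I_D|u|\right)(z)+\sum_{k\geq0}\left(P_{t_k}g_{k,k+1}(z)+P_{t_{k+1}}g_{k,k}(z)\right),\quad z\in B.
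	\end{equation}

	\medskip\noindent
	\emph{Step~4.} Integration. The function $a(t)^2:=(2\pi)^{-d}\int|\hat\mu|^2e^{-2t\psi}\,d\xi$ is decreasing, and it is finite for $t>0$ because $I_q(\mu)<\infty$. By Plancherel's theorem the measure $\mu P_t$ has a density whose $L^2$-norm is $a(t)$. Thus $\int P_tg\,d\mu\leq a(t)\|g\|_{L^2}$ for Borel functions $g\geq0$. We integrate \eqref{ti-point} and use \eqref{ti-g}, the Cauchy--Schwarz inequality and \eqref{ti-overlap}:
	\begin{align*}
		p^2\int|u|\,d\mu
		&\leq\sqrt{t_0}\,a(t_0)\sqrt q\,\|u\|_{L^2(D)}+4\sum_{k\geq0}\sqrt{t_{k+1}}\,a(t_{k+1})\,\Ecal_{W_k}(u)^{1/2}\\
		&\leq4\Big(\sum_{k\geq0}t_k\,a(t_k)^2\Big)^{1/2}\left(N\,\Ecal_{D,q}(u)\right)^{1/2}.
	\end{align*}
	Finally,
	\[
		\sum_{k\geq0}t_k\,a(t_k)^2\leq2\int_0^{1/q}a(t)^2\,dt\leq2e^2\int_0^\infty e^{-2qt}a(t)^2\,dt=e^2I_q(\mu).
	\]
	This is \eqref{ti-ineq} with $C_*=16e^2Np^{-4}$.
\end{proof}

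\begin{remark}
	The function $\Psi$ only serves to locate the layers, while the estimate is expressed through $\psi$. This is why we need no comparison of $\psi$ with a monotone function. It also matters that each average in Step~3 involves at most two conditioned increments. Had we concatenated all of them, the domination by a multiple of $P_t$ would have been lost.
\end{remark}

\section{Life-time in smooth sets}\label{lt}

We come to the main result.

\begin{theorem}\label{lt-main}
	Let $X$ be a symmetric L\'evy process in $\real^d$, and let $D$ satisfy Assumption~A.
	\begin{enumerate}[label=\upshape\alph*),leftmargin=*,itemsep=3pt]
	\item A compact set $K\subset\partial D$ satisfies $\cp^D(K)=0$ if, and only if, $\cp(K)=0$.
	\item The following four statements are equivalent.
		\begin{enumerate}[label=\upshape(\roman*),itemsep=3pt]
		\item $\Pp^x(\zeta<\infty)>0$ for all $x$ in a subset of $D$ of positive Lebesgue measure.
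		\item $\Pp^x(X\text{ hits }\partial D)>0$ for all $x$ in a subset of $\real^d$ of positive Lebesgue measure.
		\item Some probability measure $\mu$ on $\partial D$ satisfies $\displaystyle\int_{\real^d}\frac{|\hat\mu(\xi)|^2}{1+\psi(\xi)}\,d\xi<\infty$.
		\item $C_c^\infty(D)$ is not dense in $\Hcal(D)$.
		\end{enumerate}
	\end{enumerate}
	If these statements fail and $X_t$ has a density for each $t>0$, then $\Pp^x(\zeta=\infty)=1$ for every $x\in D$.
\end{theorem}

Theorem~\ref{ti-main} gives no information on the set of \textbf{slow points}
\[
	S:=\Big\{z\in\partial D:\liminf_{\lambda\to\infty}\Psi(\lambda n(z))/\lambda<\infty\Big\}.
\]
We first show that $X$ does not see this set. The argument adapts the classical proof that sets of finite $(d-2)$-dimensional Hausdorff measure have Newtonian capacity zero \cite[Sec.~4.7]{EG}, with flat boxes in place of balls.

\begin{lemma}\label{lt-slow}
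	Under Assumption~A we have $\cp(S)=0$.
\end{lemma}
\begin{proof}
	By countable subadditivity it is enough to consider the set $S_M$ where the lower limit is less than $M$. Let $0<\epsilon<1\wedge(\epsilon_0/5)$. The constants below do not depend on $\epsilon$. For $z\in S_M$ pick $r=r(z)\in(0,\epsilon)$ with $\Psi(n(z)/r^2)\leq M/r^2$, and set
	\[
		u_z(x):=\chi\left(\frac{|x-z|}{6r}\right)\chi\left(\frac{\scp{x-z}{n(z)}}{26\Lambda r^2}\right).
	\]
	By \eqref{ti-geo}, $u_z=1$ in a neighbourhood of $\partial D\cap\overline B(z,5r)$. The support of $u_z$ has volume at most $cr^{d+1}$, and
	\begin{gather*}
		|u_z(x+y)-u_z(x)|\leq c\left(1\wedge\frac{|y|}r\right)+c\left(1\wedge\frac{|\scp y{n(z)}|}{r^2}\right),\\
		|Q^{1/2}\nabla u_z|\leq\frac cr+\frac{c\,|Q^{1/2}n(z)|}{r^2}.
	\end{gather*}
	Hence \eqref{cp-supp} gives $\Ecal_1(u_z)\leq cr^{d+1}\left(r^{-2}+\Psi(n(z)/r^2)\right)\leq cr^{d-1}$.

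	Vitali's covering lemma provides countably many disjoint balls $B(z_i,r_i)$, $z_i\in S_M$, $r_i=r(z_i)$, such that the balls $\overline B(z_i,5r_i)$ cover $S_M$. Each $B(z_i,r_i)\cap\partial D$ has surface measure at least $cr_i^{d-1}$, so $\sum_ir_i^{d-1}\leq c$. Put $v_\epsilon:=\sup_iu_{z_i}$. Since $\Ecal_1(u\vee v)\leq\Ecal_1(u)+\Ecal_1(v)$ and $\Ecal_1$ is lower semicontinuous on $L^2$,
	\[
		\Ecal_1(v_\epsilon)\leq c\quad\text{and}\quad\|v_\epsilon\|_{L^2}^2\leq c\sum_ir_i^{d+1}\leq c\epsilon^2.
	\]
	Thus $v_\epsilon\to0$ weakly in $\Hcal(\real^d)$ as $\epsilon\to0$. By Mazur's lemma there are finite convex combinations of the $v_\epsilon$ with arbitrarily small norm. Each of them equals $1$ in a neighbourhood of $S_M$, and so $\cp(S_M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lt-main}]
	a) We know that $\cp^D\leq\cp$. Assume that $\cp(K)>0$. By \eqref{cp-energy}, $K$ carries a probability measure $\mu_0$ of finite energy, and $\mu_0(S)=0$ by Lemma~\ref{lt-slow}. On $K\setminus S$ the Borel functions $z\mapsto\inf_{\lambda\geq m}\Psi(\lambda n(z))/\lambda$ increase to $\infty$ as $m\to\infty$. By Egorov's theorem they do so uniformly on a Borel set $B\subset K$ with $\mu_0(B)>0$. The restriction $\mu:=\I_B\mu_0$ has finite energy, because $I_q(\mu)=2\int_0^\infty e^{-2qt}\|\mu P_t\|_{L^2}^2\,dt$ is monotone in $\mu$. For $q\geq q_0$, Theorem~\ref{ti-main}.b) and \eqref{cp-cap} give
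	\[
		\cp_q^D(K)\geq\frac{\mu_0(B)^2}{C_*\,I_q(\mu)}>0.
	\]

	\medskip\noindent
	b) By Lemma~\ref{cp-form}.c), statement (i) means $\cp^D(\partial D)>0$. Each of (ii) and (iii) means $\cp(\partial D)>0$. So (i)--(iii) are equivalent by Part~a).

	Suppose that $C_c^\infty(D)$ is dense in $\Hcal(D)$. Take $u\in C_c^\infty(\real^d)$ with $u=1$ on $\partial D$, and $u_m\in C_c^\infty(D)$ with $\Ecal_{D,1}(u-u_m)\to0$. The functions $u-u_m$ are admissible in \eqref{cp-cap}, so $\cp^D(\partial D)=0$.

	Conversely, let $\cp(\partial D)=0$. Composing the functions in \eqref{cp-cap} with a smooth truncation, we find $w_m\in C_c^\infty(\real^d)$ such that $0\leq w_m\leq1$, $w_m=1$ near $\partial D$ and $\Ecal_1(w_m)\to0$. Let $u\in\Hcal(D)$ be bounded and $u_m:=u(1-w_m)$. Then $u_m\to u$ in $L^2(D)$ and
	\[
		\Ecal_D(u_m)^{1/2}\leq\Ecal_D(u)^{1/2}+\|u\|_\infty\Ecal(w_m)^{1/2},
	\]
	so $u_m\to u$ weakly in $\Hcal(D)$. By \eqref{cp-kill} the zero extension of $u_m$ is in $\Hcal(\real^d)$, where it is a limit of test functions. We multiply these by a bounded smooth function with bounded gradient which is supported in $D$ and equals $1$ on $\supp u_m$. This multiplication is continuous on $\Hcal(\real^d)$, so $u_m$ lies in the closure of $C_c^\infty(D)$. The closure is weakly closed, hence it contains $u$. As bounded functions are dense in $\Hcal(D)$, (iv) fails.

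	The last assertion is Lemma~\ref{cp-form}.d).
\end{proof}

Condition (iii) is often easy to evaluate. We give an isotropic and an anisotropic example.

\begin{corollary}\label{lt-bernstein}
	Let $D$ satisfy Assumption~A, and let $1+\psi(\xi)$ be comparable with $1+f(|\xi|^2)$ for some Bernstein function $f$. Then \textup{(i)--(iv)} hold if, and only if,
	\[
		\int_0^\infty\frac{dr}{1+f(r^2)}<\infty.
	\]
\end{corollary}
\begin{proof}
	The function $1/(1+f)$ is completely monotone and bounded, so it is the Laplace transform of a finite measure $U$ on $[0,\infty)$. For a probability measure $\mu$ on $\partial D$, the energy $I_1(\mu)$ is comparable with $\int e_\mu(s)\,U(ds)$, where
	\[
		e_\mu(s):=\int|\hat\mu(\xi)|^2e^{-s|\xi|^2}\,d\xi=cs^{-d/2}\iint e^{-|z-z'|^2/(4s)}\,\mu(dz)\,\mu(dz').
	\]
	For $0<s\leq1$ split $\partial D$ into at most $cs^{-(d-1)/2}$ pieces of diameter at most $\sqrt s$. The Cauchy--Schwarz inequality gives $e_\mu(s)\geq cs^{-1/2}$; in particular, $e_\mu(0)=\infty$. The normalized surface measure satisfies $\mu(B(z,r))\leq cr^{d-1}$, hence $e_\mu(s)\leq cs^{-1/2}$. So (iii) holds if, and only if, $\int s^{-1/2}\,U(ds)=\frac2{\sqrt\pi}\int_0^\infty(1+f(r^2))^{-1}\,dr$ is finite.
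\end{proof}

No scaling of $f$ is required here. The corollary covers all subordinate Brownian motions. For $d\geq2$ it covers all rotation invariant L\'evy processes: the spherical mean of $1-\cos\scp\xi y$ is comparable with $1\wedge|\xi|^2|y|^2$, so we may take $f(\lambda)=\lambda\tr Q+\int\lambda|y|^2(1+\lambda|y|^2)^{-1}\,\nu(dy)$.

\begin{corollary}\label{lt-stable}
	Let $D$ be a bounded $C^{1,1}$ open set. Let $X$ be the sum of finitely many independent, non-zero, symmetric stable processes with indices $\alpha_i\in(0,2]$ and arbitrary spectral measures. Then \textup{(i)--(iv)} hold if, and only if, $\max_i\alpha_i>1$.
\end{corollary}
\begin{proof}
	If all $\alpha_i\leq1$, every boundary point is slow, and Lemma~\ref{lt-slow} applies. If one summand has index $\alpha>1$ and exponent $\psi_1$, then $\psi_1^{1/\alpha}$ is a non-zero seminorm. Hence $\psi(\xi)\geq|\scp\xi v|^\alpha$ for some $v\neq0$. The process with the exponent $|\scp\xi v|^\alpha$ hits every point of the line on which it moves. It satisfies (ii), hence (iii), and (iii) is preserved if the exponent increases.
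\end{proof}

\section{Life-time on the half-line}\label{hl}

In this section $d=1$ and $D=(0,\infty)$. Here we can remove the exceptional set of starting points, even if the law of $X_t$ is singular, and we can decide whether absorption is certain. Put
\[
	G(q):=\frac1{2\pi}\int_\real\frac{d\xi}{q+\psi(\xi)}\in(0,\infty],\quad q\geq0.
\]

\begin{theorem}\label{hl-main}
	Let $X$ be a real symmetric L\'evy process, censored in $(0,\infty)$.
	\begin{enumerate}[label=\upshape\alph*),leftmargin=*,itemsep=3pt]
	\item If $G(1)=\infty$, then $\Pp^x(\zeta<\infty)=0$ for every $x>0$.
	\item If $G(1)<\infty$ and $G(0)=\infty$, then $\Pp^x(\zeta<\infty)=1$ for every $x>0$.
	\item If $G(0)<\infty$, then $0<\Pp^x(\zeta<\infty)<1$ for every $x>0$.
	\end{enumerate}
	In all cases, with the absolute constant $C_*$ of Theorem~\ref{ti-main},
	\begin{equation}\label{hl-est}
		\frac1{C_*\,G(q)}\leq q\int_0^\infty\Ee^x\left[e^{-q\zeta}\right]dx\leq\frac1{2\,G(q)},\quad q>0.
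	\end{equation}
\end{theorem}

Part~a) requires two lemmas. The first is a uniform form of the theorem of Kesten \cite{Kesten} and Bretagnolle \cite{Bret}, see also \cite[Sec.~43]{Sato}. That theorem says: if $G(1)=\infty$ and $\nu$ is infinite, then $\Pp(X_t=a\text{ for some }t>0)=0$ for every $a\in\real$.

\begin{lemma}\label{hl-kesten}
	Let $G(1)=\infty$ and $\nu(\real)=\infty$, and let $T_\epsilon$ be the entrance time of $X$ into $(0,\epsilon)$. Then $\lim_{\epsilon\to0}\sup_{|x|\geq b}\Ee^x[e^{-T_\epsilon}]=0$ for each $b>0$.
\end{lemma}
\begin{proof}
	If not, there are $\eta,t>0$, $\epsilon_m\to0$ and $|x_m|\geq b$ such that $\Pp(\inf_{s\leq t}|x_m+X_s|\leq\epsilon_m)\geq\eta$. The sequence $(x_m)$ must be bounded, so we may assume that $-x_m\to a\neq0$. By Fatou's lemma, $\Pp(\inf_{s\leq t}|X_s-a|=0)\geq\eta$. On this event $X$ a.s.\ visits $a$, by quasi-left continuity at the entrance times into $(a-1/m,a+1/m)$. This contradicts the Kesten--Bretagnolle theorem.
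\end{proof}

\begin{lemma}\label{hl-couple}
	Let $T^c_\epsilon$ be the entrance time of $X^c$ into $(0,\epsilon)$. If $0<x<x'<x+\epsilon$, then $\Ee^{x'}[e^{-T^c_\epsilon}]\geq\phi_1(x)$.
\end{lemma}
\begin{proof}
	Construct the censored processes from $x$ and $x'$ with the same increments of $X$, and suppose that the life-time $\zeta$ of the lower one is finite. Their difference remains $x'-x$ until a jump is censored for the lower process, but not for the upper one. Such a jump takes the upper process into $(0,x'-x]$. If no such jump occurs before $\zeta$, the upper process tends to $x'-x$ as $t\uparrow\zeta$, by Lemma~\ref{cp-approach}. In both cases it enters $(0,\epsilon)$ before time $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hl-main}]
	\emph{Step~1.} The estimate \eqref{hl-est}. Its middle term is $\cp_q^D(\{0\})$ by Lemma~\ref{cp-form}.c), and $\cp_q(\{0\})=1/G(q)$ by \eqref{cp-energy}. The upper bound follows from \eqref{cp-cap} and $\Ecal_q(u)\geq\Ecal_{D,q}(u)+\Ecal_{D,q}(u(-\,\cdot))$. For the lower bound we may assume that $G(q)<\infty$. Then $\psi$, hence $\Psi$, is unbounded, and we apply Theorem~\ref{ti-main}.a) to the unit mass at $0$.

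	\medskip\noindent
	\emph{Step~2.} Irreducibility. Let $G(1)<\infty$. The hitting time $T$ of a point $x'$ satisfies
	\[
		\Ee^x\left[e^{-T}\right]=\frac1{2\pi G(1)}\int_\real\frac{\cos((x-x')\xi)}{1+\psi(\xi)}\,d\xi,
	\]
	see \cite[Sec.~II.5]{Bertoin}. So $T\to0$ in probability as $x-x'\to0$. Given $b>0$, it follows that $X$ has a positive chance to visit $x'$ before leaving $(x-b,x+b)$, provided that $|x-x'|$ is small enough. Chaining finitely many such steps we see that, for all $x,x'>0$, the process goes from $x$ to $x'$ within $D$ with some probability $\pi(x,x')>0$. By the strong Markov property,
	\[
		H(x)\geq\pi(x,x')H(x')\quad\text{and}\quad1-H(x)\geq\pi(x,x')(1-H(x')).
	\]
	Together with \eqref{hl-est} this shows that $H>0$ everywhere, and that either $H\equiv1$ or $H<1$ everywhere.

	\medskip\noindent
	\emph{Step~3.} Proof of b). As $q\downarrow0$, we have $\phi_q\uparrow H$ and $\Ecal_D(\phi_q)\leq\cp_q^D(\{0\})\leq1/(2G(q))\to0$. By Lemma~\ref{cp-form}.b) and Fatou's lemma, for a.e.\ $x$ we have $H(X^c_m)=H(x)$ for all integers $m\geq1$, $\Pp^x$-a.s.\ on $\{\zeta=\infty\}$. On the other hand, L\'evy's zero--one law gives $H(X_m^c)\to0$ a.s.\ on $\{\zeta=\infty\}$. Since $H(x)>0$, we get $H(x)=1$ for a.e.\ $x$, and Step~2 extends this to all $x$.

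	\medskip\noindent
	\emph{Step~4.} Proof of c). By Step~2 we only have to exclude $H\equiv1$. Fix $v\in C_c^\infty(\real)$ with $v=1$ near $0$. As $\phi_q$ is the equilibrium potential,
	\[
		\cp_q^D(\{0\})=\Ecal_D(\phi_q,v)+q\int_D\phi_qv\,dx.
	\]
	If $H\equiv1$, then $\phi_q\uparrow1$ as $q\downarrow0$, while $\Ecal_D(\phi_q)$ stays bounded. So the differences $\phi_q(x+y)-\phi_q(x)$ tend to $0$ weakly in $L^2(\I_D(x)\I_D(x+y)\,dx\,\nu(dy))$, and $Q^{1/2}\phi_q'\to0$ weakly in $L^2(D)$. It follows that $\cp^D_q(\{0\})\to0$. This contradicts \eqref{hl-est}, because $G(q)\leq G(0)<\infty$.

	\medskip\noindent
	\emph{Step~5.} Proof of a). Now $Q=0$. If $\nu$ is finite, the paths of $X$ are step functions and $\zeta=\infty$. So let $\nu$ be infinite. Fix $x>0$, $\eta\in(0,1)$ and $b\in(0,x/8)$, and let $0<\epsilon<b$. The constants $c$ below depend only on $x$ and $\nu$.

	Let $w$ be the $1$-equilibrium potential of $J:=(x,x+\epsilon)$ for $X$, and $k_\epsilon:=\Ecal_1(w)=\cp(J)>0$. Let $u$ be the $1$-equilibrium potential of $[0,\epsilon)$ for $(\Ecal_D,\Fcal_D)$. By \cite[Lem.~2.1.1]{FOT} we have $w=1$ a.e.\ on $J$, and
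	\begin{equation}\label{hl-equi}
	\begin{aligned}
		\Ecal_1(w,g)&\geq0&&\text{if }g\in\Hcal(\real),\ g\geq0\text{ a.e.\ on }J,\\
		\Ecal_{D,1}(u,g)&=0&&\text{if }g\in\Fcal_D,\ g=0\text{ a.e.\ on }(0,\epsilon).
	\end{aligned}
	\end{equation}
	Subadditivity and translation invariance give $\Ecal_{D,1}(u)\leq\cp((-\epsilon/2,\epsilon))\leq2k_\epsilon$. By Lemmas~\ref{cp-form}.a) and~\ref{hl-couple}, $u\geq\phi_1(x)$ a.e.\ on $J$. Fix $\varphi\in C_c^\infty(D)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $[x/2,3x/2]$. The product rule and \eqref{cp-kill} show that $\Ecal_1(\varphi u)\leq ck_\epsilon$. Taking $g=\varphi u-\phi_1(x)w$ in \eqref{hl-equi}, we get
	\begin{equation}\label{hl-split}
		\phi_1(x)\,k_\epsilon\leq\Ecal_1(\varphi u,w)=\Ecal_1(\varphi u,w\wedge\eta)+\Ecal_1(\varphi u,v),\qquad v:=(w-\eta)^+.
	\end{equation}

	Both $w\wedge\eta$ and $v$ are non-negative increasing functions of $w$, so $\Ecal_1(w\wedge\eta,v)\geq0$. Moreover, $\Ecal_1(w,w\wedge\eta)=\eta k_\epsilon$ by \eqref{hl-equi} with $g=\pm(w\wedge\eta-\eta w)$. Hence
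	\[
		\Ecal_1(w\wedge\eta)\leq\eta k_\epsilon\quad\text{and}\quad\Ecal_1(v)\leq k_\epsilon.
	\]
	In particular, the first term on the right of \eqref{hl-split} is at most $c\sqrt\eta\,k_\epsilon$.

	By Lemma~\ref{hl-kesten} we can choose $\epsilon$ so small that $v=0$ a.e.\ outside $[x-b,x+b]$. Then $\nu\{|y|>2b\}\,\|v\|_{L^2}^2\leq\Ecal(v)\leq k_\epsilon$. Since restriction to $D$ maps $\Hcal(\real)$ into $\Fcal_D$, \eqref{hl-equi} gives $\Ecal_{D,1}(u,v)=0$. The $L^2$-terms and the jumps with $|y|\leq x/4$ contribute the same amount to $\Ecal_1(\varphi u,v)$ and to $\Ecal_{D,1}(u,v)$, because they only involve points of $[x/2,3x/2]$. The remaining jumps have finite intensity, and so
	\[
		|\Ecal_1(\varphi u,v)|\leq c\,\|u\|_{L^2(D)}\|v\|_{L^2}\leq c\,k_\epsilon\,\nu\{|y|>2b\}^{-1/2}.
	\]
	We divide \eqref{hl-split} by $k_\epsilon$ and obtain $\phi_1(x)\leq c\sqrt\eta+c\,\nu\{|y|>2b\}^{-1/2}$. Letting $\eta,b\to0$ shows that $\phi_1(x)=0$.
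\end{proof}

\begin{remark}
	a) In a half-space $\{\scp xn>0\}\subset\real^d$, the process $\scp{X^c}n$ is the censored version of $\scp Xn$. Hence Parts~a)--c) of Theorem~\ref{hl-main} hold in every dimension, with the exponent $r\mapsto\psi(rn)$.

	b) The difference of two independent copies of a subordinator has $\psi(\xi)=o(|\xi|)$ as $|\xi|\to\infty$. So the symmetrization of a censored Bernstein derivative never leads to absorption, in contrast to the one-sided case of \cite{BLS,DTX}.

	c) A zero--one law for $H$ is conjectured in \cite[Sec.~2.3]{CCR} for processes which do not drift to $+\infty$. Among symmetric processes it fails exactly in the case $G(0)<\infty$, for instance if $\psi(\xi)=|\xi|^{3/2}+|\xi|^{1/2}$.
\end{remark}

\section{A counterexample}\label{ce}

We finally show that Assumption~A cannot be relaxed on the H\"older scale.

\begin{theorem}\label{ce-main}
	For every $\gamma\in(0,1)$ there are a bounded $C^{1,\gamma}$ domain $D\subset\real^2$ and a symmetric pure jump L\'evy process $X$ with strictly positive transition densities such that
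	\[
		\Pp^x(X\text{ hits }\partial D)>0\quad\text{and}\quad\Pp^x(\zeta<\infty)=0\quad\text{for every }x\in D.
	\]
\end{theorem}

We will cut $\partial D$ into countably many pieces and treat each piece with a L\'evy measure of its own. The following lemma merges these measures by assigning a range of jump sizes to each of them. For a symmetric L\'evy measure $\pi$ on $\real^2$, the symbols $I[\pi]$, $\Ecal_{D,1}[\pi]$ and $\cp^D[\pi]$ denote the $1$-energy, the form and the regional capacity for the exponent
\[
	\psi[\pi](\xi):=|\xi|+\int\left(1-\cos\scp\xi y\right)\pi(dy).
\]

\begin{lemma}\label{ce-glue}
	Let $D\subset\real^2$ be open, and let $\mu$ be a probability measure. Assume that $F_1,F_2,\ldots\subset\overline D$ are compact sets and $\nu_1,\nu_2,\dots$ are symmetric L\'evy measures such that
	\[
		I[\nu_m](\mu)<\infty\quad\text{and}\quad\cp^D[\nu_m](F_m)=0,\quad m\geq1.
	\]
	Then there is a symmetric L\'evy measure $\pi$ with $I[\pi](\mu)<\infty$ and $\cp^D[\pi](\bigcup_mF_m)=0$.
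\end{lemma}
\begin{proof}
	We may assume that each pair $(F_m,\nu_m)$ occurs infinitely often. Let $\nu_m^{b,a}$ be the restriction of $\nu_m$ to $\{b<|y|\leq a\}$. Adding or removing a finite measure changes the exponent by a bounded function and the form by at most a multiple of $\|u\|^2_{L^2(D)}$. In particular, $I[\nu_m^{0,a}](\mu)<\infty$ for all $a>0$.

	Put $a_1:=1$ and fix $M>I[\nu_1^{0,1}](\mu)$. We construct numbers $0<b_m<a_m\leq1$ such that
	\[
		\pi_m:=\sum_{i<m}\nu_i^{b_i,a_i}+\nu_m^{0,a_m}\quad\text{satisfies}\quad I[\pi_m](\mu)<M.
	\]
	Assume that $\pi_m$ is given. It is dominated by the sum of $\nu_m$ and a finite measure. So there is $u_m\in C_c^\infty(\real^2)$ with $u_m\geq1$ on $F_m$ and $\Ecal_{D,1}[\pi_m](u_m)\leq2^{-m}$. Next we choose $a_{m+1}$ so small that
	\begin{equation}\label{ce-small}
		\Big(1+\max_{i\leq m}\|\nabla u_i\|_{L^2}^2\Big)\int_{|y|\leq a_{m+1}}|y|^2\,\nu_{m+1}(dy)\leq2^{-m}.
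	\end{equation}
	As $I[\nu_{m+1}^{0,a_{m+1}}](\mu)<\infty$, dominated convergence gives
	\[
		\lim_{b_m\downarrow0}I[\pi_{m+1}](\mu)=I\big[\pi_m+\nu_{m+1}^{0,a_{m+1}}\big](\mu)\leq I[\pi_m](\mu)<M,
	\]
	and a sufficiently small $b_m$ completes the induction step.

	By \eqref{ce-small}, $\pi:=\sum_m\nu_m^{b_m,a_m}$ is a L\'evy measure, and $\psi[\pi_m]\to\psi[\pi]$ pointwise. Fatou's lemma shows that $I[\pi](\mu)\leq M$. We have $\pi\leq\pi_m+\sum_{i>m}\nu_i^{0,a_i}$ and $\|u_m(\cdot+y)-u_m\|_{L^2}\leq|y|\,\|\nabla u_m\|_{L^2}$. Thus \eqref{ce-small} yields $\Ecal_{D,1}[\pi](u_m)\leq3\cdot2^{-m}$. Since every set occurs infinitely often, all the $F_m$ have regional capacity zero, and so does their union.
\end{proof}

For $s\in(0,1)$ let $C_s\subset[0,1]$ be the central Cantor set with ratio $2^{-1/s}$, let $\mu_s$ be its natural probability measure, and put $\Phi_s(x):=\mu_s[0,x]$. The set $C_s$ can be covered by $O(r^{-s})$ intervals of length $r$. The function $\Phi_s$ is H\"older continuous of order $s$, it is locally constant off $C_s$ with values in $(0,1)$, and it satisfies $\Phi_s(x)\geq x^s/2$ and $\Phi_s(1-x)=1-\Phi_s(x)$. The Riesz energies of $\mu_s$ of order less than $s$ are finite, which means, see \cite[Lem.~12.12]{Mattila}, that
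\begin{equation}\label{ce-riesz}
	\int_\real|\hat\mu_s(r)|^2(1+|r|)^{-\eta}\,dr<\infty\quad\text{for all }\eta>1-s.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ce-main}]
	Fix $\alpha\in(1+\gamma,2)$. If $\beta>1$ is close to $1$, we can choose $\theta$ and $\beta'$ with
	\begin{equation}\label{ce-par}
		(1+\gamma)(\beta-1)<\theta<\frac\alpha\beta(\beta-1),\qquad\theta<1-\frac1\alpha,\qquad\theta<\beta'-1<1-\gamma.
	\end{equation}
	Let $s:=1-\theta$.

	\medskip\noindent
	\emph{Step~1.} The domain. Define $\omega$ on $[0,1]$ by $\omega(0)=0$, $\omega(1-x)=\omega(x)$ and
	\[
		\omega'(x)=\Phi_\gamma(4x)\ \text{ on }[0,\tfrac14],\qquad\omega'(x)=\Phi_\gamma(2-4x)\ \text{ on }[\tfrac14,\tfrac12].
	\]
	Put $g:=0$ on $C_s$, and $g(x):=l^{1+\gamma}\omega((x-a)/l)$ on each gap $(a,a+l)$ of $C_s$. The derivative $g'$ has the same $\gamma$-H\"older constant on all gaps and vanishes at their end points. Hence $g\in C^{1,\gamma}[0,1]$, $g'=0$ on $C_s$, and $c\dist(x,C_s)^{1+\gamma}\leq g(x)\leq\frac12$. The arc
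	\[
		r\mapsto(1,0)+\int_0^r\big(\cos(\pi\Phi_\gamma(t/\ell)),\,\sin(\pi\Phi_\gamma(t/\ell))\big)\,dt,\quad0\leq r\leq\ell,
	\]
	has horizontal tangents at both ends, and its other points lie in $\{x_1>1\}$. By the symmetry of $\Phi_\gamma$ it ends vertically above $(1,0)$, and we choose $\ell$ such that it ends at $(1,2)$. Its height is strictly increasing, and at the parameter $r$ we have $x_2\geq cr^{1+\gamma}$ and $x_1-1\leq r$. This arc, its mirror image in the line $x_1=\frac12$, and the graphs of $g$ and $2-g$ form a Jordan curve of class $C^{1,\gamma}$. Let $D$ be its interior. Every $x\in D$ satisfies $x_2\geq c\dist(x_1,C_s)^{1+\gamma}$, and therefore
	\begin{equation}\label{ce-vol}
		\left|D\cap\{x_2\leq2\epsilon\}\right|\leq c\,\epsilon^{1+\theta/(1+\gamma)},\quad0<\epsilon<1.
	\end{equation}
	The boundary $\partial D$ is a countable union of compact sets of three types:
	\begin{enumerate}[label=(\Roman*)]
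		\item the two sets $C_s\times\{0\}$ and $C_s\times\{2\}$;
		\item line segments which are not horizontal;
		\item Lipschitz images of $C_\gamma$.
	\end{enumerate}

	\medskip\noindent
	\emph{Step~2.} An exponent for each piece. Let $\mu$ be the image of $\mu_s$ on $C_s\times\{0\}$. By \eqref{ce-riesz}, $\mu$ has finite energy for every exponent $\psi$ such that
	\begin{equation}\label{ce-eta}
		\int_\real\frac{d\xi_2}{1+\psi(\xi_1,\xi_2)}\leq c\,(1+|\xi_1|)^{-\eta}\quad\text{for some }\eta>\theta.
	\end{equation}

	For Type~(I) take $\psi(\xi)=|\xi|+|\xi_1|^\alpha+|\xi_2|^\beta$. Then \eqref{ce-eta} holds with $\eta=\alpha(\beta-1)/\beta$. The function $u(x)=\chi(x_2/\epsilon)$ agrees on $\overline D$ with a test function, and horizontal jumps do not contribute to its energy. By \eqref{cp-supp}, \eqref{ce-vol} and \eqref{ce-par},
	\[
		\cp^D(C_s\times\{0\})\leq\Ecal_{D,1}(u)\leq c\,\epsilon^{-\beta}\epsilon^{1+\theta/(1+\gamma)}\xrightarrow[\epsilon\to0]{}0.
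	\]
	The same applies to $C_s\times\{2\}$, since $D$ is symmetric about the line $x_2=1$.

	For a segment with direction $v$, $v_2\neq0$, take $\psi(\xi)=|\xi|+|\scp\xi v|^\alpha$. Then \eqref{ce-eta} holds with $\eta=1-1/\alpha$. For a probability measure on the segment, the modulus of the Fourier transform is constant along the lines orthogonal to $v$, and $1/(1+\psi)$ is not integrable along any of these lines. By \eqref{cp-energy} the segment has capacity zero, hence regional capacity zero.

	For Type~(III) take $\psi(\xi)=|\xi|+|\xi|^{\beta'}$. Then \eqref{ce-eta} holds with $\eta=\beta'-1$. The set is covered by $O(r^{-\gamma})$ discs of radius $r$, and by \eqref{cp-supp} each disc has capacity $O(r^{2-\beta'})$. As $2-\beta'>\gamma$, the capacity of the set is zero, and so is its regional capacity.

	\medskip\noindent
	\emph{Step~3.} Conclusion. Let $X$ be the process with the exponent provided by Lemma~\ref{ce-glue}. Then $\cp(\partial D)>0$ and $\cp^D(\partial D)=0$. Since $X$ contains an independent Cauchy process, $X_t$ has a strictly positive density for each $t>0$. Therefore $X$ hits $\partial D$ with positive probability from every starting point, while Lemma~\ref{cp-form}.c) and~d) give $H\equiv0$.
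\end{proof}

\begin{remark}
	The calculation for Type~(I) works just as well without the term $|\xi|$. So Part~a) of Theorem~\ref{lt-main} already fails in $D$ for a pair of independent one-dimensional symmetric stable processes with indices $\alpha$ and $\beta$.
\end{remark}

\appendix
\section{Censoring and Dirichlet forms}\label{app}

Here we prove Lemma~\ref{cp-form}. Part~a) follows the pattern of \cite[Thm.~2.1]{BBC}; for the Feynman--Kac formula on the half-line see also \cite[Thm.~1]{CCR}.

\begin{proof}[Proof of Lemma~\ref{cp-form}]
	a) Let $V$ be open and relatively compact in $D$, let $\zeta_V\leq\zeta$ be the exit time of $X^c$ from $V$, and put $T_tg(x):=\Ee^x[g(X_t^c);\,t<\zeta_V]$ for bounded Borel functions $g$. Denote by $P^V_t$ the semigroup of $X$ killed on leaving $V$. The strong Markov property at $\tau_1$ and the compensation formula for the jumps of $X$ give
	\[
		T_tg=P_t^Vg+\int_0^tP_s^V\left(\kappa\,T_{t-s}g\right)ds\quad\text{on }V.
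	\]
	Since $\kappa$ is bounded on $V$, iteration shows that
	\begin{equation}\label{app-fk}
		T_tg(x)=\Ee^x\left[g(X_t)\exp\Big(\int_0^t\kappa(X_s)\,ds\Big);\,t<\tau_V\right].
	\end{equation}
	This is a bounded perturbation of $P_t^V$. Its form is $\Ecal(u)-\int\kappa u^2\,dx$ on the closure of $C_c^\infty(V)$, and this equals $\Ecal_D(u)$ by \eqref{cp-kill}. According to \cite[Thms.~4.4.2, 4.4.3]{FOT}, it is also the form of $X^r$ killed on leaving $V$.

	Now let $V_m\uparrow D$ with $\overline V_m\subset V_{m+1}$. If $\sigma:=\lim_m\zeta_{V_m}<\zeta$, then $\zeta_{V_m}<\sigma$ for all $m$ and $X^c_{\sigma-}\in\partial D$, whereas $X^c_\sigma\in D$. So $X$ jumps at $\sigma$, and by quasi-left continuity this event has probability zero. Thus $\zeta_{V_m}\uparrow\zeta$ a.s. For the same reason the exit times of the Hunt process $X^r$ from $V_m$ increase to its exit time from $D$. The claim follows by monotone convergence.

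	\medskip\noindent
	b) Let $P_t^r$ be the semigroup of $X^r$. By a), symmetry and the sub-Markov property, the left-hand side is at most
	\[
		\int_D\int\left(u(x')-u(x)\right)^2P_t^r(x,dx')\,dx\leq2\int_Du\,(u-P_t^ru)\,dx.
	\]
	By the spectral theorem this does not exceed $2t\,\Ecal_D(u)$.

	\medskip\noindent
	c) We first check that $X^r$ is conservative. Let $u_m(x):=\chi(|x|/m)$, where $m$ is so large that $u_m=1$ within distance $1$ of $\partial D$. If $x\in D$, $x+y\notin D$ and $|y|\leq1$, then $u_m(x+y)=u_m(x)$. Therefore $\Ecal_D(u_m,v)=-\int_Dg_mv\,dx$ for test functions $v$, where
	\begin{align*}
		g_m(x):={}&\frac12\tr\left(Q\nabla^2u_m(x)\right)+\frac12\int_{|y|\leq1}\left(u_m(x+y)+u_m(x-y)-2u_m(x)\right)\nu(dy)\\
		&+\int_{|y|>1}\I_D(x+y)\left(u_m(x+y)-u_m(x)\right)\nu(dy).
	\end{align*}
	As $g_m\in L^2(D)$, the identity extends to $v\in\Fcal_D$. The $g_m$ are uniformly bounded and tend to $0$ pointwise. Hence $\Ecal_D(u_m,v)\to0$ for all $v\in\Fcal_D\cap L^1(D)$, and $X^r$ is conservative by \cite[Thm.~1.6.6]{FOT}.

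	Because of a), for a.e.\ starting point $\zeta$ has the law of the hitting time of $\partial D$ by $X^r$. So $\phi_q$ is a version of the equilibrium potential, see \cite[Thm.~4.2.5]{FOT}. Let $\mu_q$ be the equilibrium measure, whose total mass is $\cp_q^D(\partial D)$, and let $R_q$ be the resolvent of $X^r$. For $v_m:=\I_{B(0,m)}$ we have $q\int_D\phi_qv_m\,dx=\int qR_qv_m\,d\mu_q$. Since $qR_qv_m\uparrow1$ quasi-everywhere, the formula follows as $m\to\infty$.

	\medskip\noindent
	d) By \eqref{app-fk} and $\zeta_{V_m}\uparrow\zeta$, the law of $X_t^c$ on $\{t<\zeta\}$ is absolutely continuous for every starting point. Hence $\Pp^x(t<\zeta<\infty)=\Ee^x[H(X_t^c);\,t<\zeta]=0$ for all $t>0$. As $\zeta>0$, we get $H(x)=0$.
\end{proof}

\frenchspacing
\end{document}
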